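\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{{\sc Theorem}}
\newtheorem{prop}{{\sc Proposition}}
\newtheorem{lem}{{\sc Lemma}}
\newtheorem{cor}{{\sc Corollary}}
\newtheorem{defn}{{\sc Definition}}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\qqed}{\hspace*{\fill} $\Box$}

\title[On the Cerveau--Lins Neto alternative]
{On the Cerveau--Lins Neto alternative for compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every rational function $f$ of degree at least two and every $n \ge 3$, we construct a codimension one singular holomorphic foliation on a compact complex $n$-fold whose very general leaves correspond to the grand orbits of $f$. If $f$ is not postcritically finite, this foliation is neither transversely projective outside an analytic subset nor a meromorphic pull-back from lower dimension. Hence the alternative which Cerveau, Lins Neto, Loray, Pereira and Touzet proved for foliations with a Godbillon--Vey sequence is false for general compact complex manifolds, already for threefolds with a global spherical shell.
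\end{abstract}

\maketitle

\section{Introduction}

We begin with the two classes of foliations to be compared. Throughout, a {\it foliation\/} is a codimension one singular holomorphic foliation.

\begin{defn}
Let $\F$ be a foliation on a compact connected complex manifold $X$.
\begin{enumerate}
\item $\F$ is {\em transversely projective} if, outside a proper analytic subset of $X$, it is defined by local submersions to $\PP^1$ which differ from each other by M\"obius transformations.
\item $\F$ is a {\em pull-back} if $\F = \varphi^{*}{\mathcal G}$, where $\varphi : X \dashrightarrow S$ is a dominant meromorphic map to a compact complex manifold with $\dim S < \dim X$ and ${\mathcal G}$ is a foliation on $S$.
\end{enumerate}
\end{defn}

\noindent
{\sc Remark. \quad} Both conditions are weaker than the usual ones. In (1) we allow arbitrary singularities along the analytic subset, and in (2) the manifold $S$ need be neither a surface nor algebraic.

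\vspace{5mm}

\noindent
A conjecture attributed to Brunella and to Cerveau and Lins Neto says that a foliation on a projective manifold is transversely projective or comes from a surface (see \cite[Conjecture 1.2]{barbosa}). For non-algebraic manifolds the first results in this direction are those of Ghys \cite{ghys} on tori and other homogeneous spaces. Cerveau, Lins Neto, Loray, Pereira and Touzet proved that $\F$ is transversely projective or is pulled back from the algebraic reduction of $X$, first when $X$ has $\dim X$ generically independent meromorphic vector fields \cite{CLLPT1}, and then whenever $\F$ has a meromorphic Godbillon--Vey sequence \cite[Theorem 1.1]{CLLPT2}. Their work leaves open whether the alternative holds on every compact complex manifold. The recent examples of Biswas and Dumitrescu \cite{BD} do not decide this, since they are turbulent foliations and hence transversely projective in the sense above. In this note we show that the answer is negative.

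Let $f : \PP^1 \to \PP^1$ be a rational function. Two points $s,t$ lie in the same {\it grand orbit\/} if $f^{i}(s) = f^{j}(t)$ for some $i,j \ge 0$. One calls $f$ {\it postcritically finite\/} if every critical point has a finite forward orbit.

\begin{thm}\label{main}
Let $f$ be a rational function of degree at least two and let $n \ge 3$. There exist a compact complex manifold $X$ of dimension $n$ with $\pi_1(X) \cong \Z$, a foliation $\F$ on $X$ and a countable union $\Sigma \subset \PP^1$ of grand orbits with the following properties.
\begin{enumerate}
\item To each $t \in \PP^1 \setminus \Sigma$ corresponds a leaf $L_t$ of $\F$. These leaves cover a subset of $X$ of full measure, and $L_s = L_t$ if and only if $s$ and $t$ lie in the same grand orbit.
\item $\F$ is not a pull-back.
\item If $f$ is not postcritically finite, then $\F$ is not transversely projective.
\end{enumerate}
\end{thm}

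\noindent
The function $f(t) = t^2 + 1$ is not postcritically finite. Together with \cite{CLLPT2}, this gives the following consequence.

\begin{cor}\label{alternative}
In every dimension $n \ge 3$ there is a foliation on a compact complex manifold which is not transversely projective and is not pulled back by a dominant meromorphic map from a surface or from an algebraic manifold. It has no meromorphic Godbillon--Vey sequence, and every meromorphic vector field on the manifold is tangent to it.
\end{cor}

\noindent
{\sc Remark. \quad} The manifold $X$ contains a global spherical shell in the sense of Kato \cite{kato}. It has $b_1 = 1$, so it is not K\"ahler, and Theorem \ref{main} says nothing about the conjecture for projective manifolds. The foliation is a holomorphic counterpart of the real foliation which Hirsch \cite{hirsch} built from an expanding map of the circle. To separate the sheets of $f$ we use a term of low order in an extra variable, as in the germs which define Kato surfaces \cite{dloussky,favre}.

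\vspace{5mm}

\noindent
Section 2 recalls Kato's construction and contains a lemma on rational functions. In section 3 we attach a contracting germ to $f$ and show that Kato's construction applies to it; this is the main step. Section 4 describes the leaves. Section 5 treats transverse structures and finishes the proofs.

\section{Preliminary}

\noindent
(2.1) We recall the construction of \cite{kato} (see also \cite{IOP}). Let $B \subset \C^n$, $n \ge 2$, be the open ball of radius $\varepsilon$ about the origin.

\begin{defn}
A {\em Kato datum} consists of a complex manifold $Y$, a proper modification $\pi : Y \to \C^n$ which is an isomorphism over $\C^n \setminus 0$, and an open holomorphic embedding $\sigma$ of a neighbourhood of $\bar{B}$ into $Y$, such that $\Phi := \pi \circ \sigma$ satisfies $\| \Phi(x) \| \le \| x \|/2$ on $\bar{B}$.
\end{defn}

\noindent
Observe that $\Phi$ is injective and locally biholomorphic outside $\Phi^{-1}(0)$. Put
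$$
W := \pi^{-1}(\bar{B}) \setminus \sigma(B).
$$
This is a compact connected manifold whose boundary consists of the outer sphere $\pi^{-1}(\partial B)$ and the inner sphere $\sigma(\partial B)$. The map $\sigma \circ \pi$ is biholomorphic near the outer sphere and carries it onto the inner sphere. It takes the side lying in $W$ to the side lying outside $W$. Identifying the two spheres by this map, we obtain a compact complex manifold $X$, the {\it Kato manifold\/} of the datum.

A smooth modification of a ball is simply connected, so $W$ is simply connected and $\pi_1(X) \cong \Z$. In particular $b_1(X) = 1$, and $X$ is not bimeromorphic to a K\"ahler manifold.

\vspace{3mm}

\noindent
(2.2) The universal covering $\tilde{X}$ is a chain of copies $W_i$ $(i \in \Z)$ of $W$, in which the outer sphere of $W_{i+1}$ is glued to the inner sphere of $W_i$. Let $\gamma$ be the covering transformation which sends $W_i$ to $W_{i+1}$. For $j \ge 0$, let $U_j$ be the interior of $\bigcup_{i \ge -j} W_i$. The open sets $U_j$ are connected and increase to $\tilde{X}$. We define
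$$
\pi_j : U_j \to B, \qquad \pi_j := \Phi^{i+j} \circ \pi \quad \mbox{on } W_i \cap U_j .
$$
These formulas are compatible with the gluing. Hence $\pi_j$ is holomorphic, and on $U_j$ we have
\begin{equation}\label{shift}
\pi_{j+1} = \Phi \circ \pi_j = \pi_j \circ \gamma .
\end{equation}

\begin{lem}\label{uniformization}
The map $\pi_0$ induces an isomorphism $U_0 \setminus \pi_0^{-1}(0) \to B \setminus 0$. Let $p : B \setminus 0 \to X$ be its inverse followed by the covering map. Then $p$ is locally biholomorphic, its image has full measure, and $p \circ \Phi = p$ on $B \setminus \Phi^{-1}(0)$.
\end{lem}

\noindent
{\sc Proof. \quad}
Outside $\pi_0^{-1}(0)$, the map $\pi_0$ is a composition of local isomorphisms. The set $U_0$ is the disjoint union of the copies of $\pi^{-1}(B) \setminus \sigma(B)$ in $W_i$ for $i \ge 0$. Since $\Phi$ is injective outside $\Phi^{-1}(0)$, the part of the $i$-th copy on which $\pi_0 \ne 0$ is mapped bijectively onto $\Phi^i(B) \setminus \Phi^{i+1}(B)$. The sets $\Phi^i(B)$ decrease to the origin, which proves the first assertion.

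The complement of the image of $p$ is contained in the image of $W \cap \pi^{-1}(0)$, so it has measure zero. The last assertion follows from (\ref{shift}).
\qqed

\vspace{3mm}

\noindent
(2.3) A {\it projective structure\/} on a Riemann surface is a maximal atlas with values in $\PP^1$ whose transition maps are M\"obius transformations. In a local coordinate, it is determined by the Schwarzian derivative of any of its charts, which is a holomorphic function.

\begin{lem}\label{no_structure}
Let $f$ be a rational function of degree at least two. Suppose that $\cP$ is a projective structure on the complement of a finite subset of $\PP^1$ and that $f^{*}\cP = \cP$ outside a finite set. Then $f$ is postcritically finite.
\end{lem}

\noindent
{\sc Proof. \quad}
Let $T$ be the finite set of points across which $\cP$ does not extend. If $a$ is not a critical point of $f$, then $a \in T$ if and only if $f(a) \in T$.

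Assume that some critical point has an infinite forward orbit, and let $c$ be the last critical point on this orbit. If $f(c)$ belonged to $T$, then so would all the points $f^j(c)$ with $j \ge 1$. Hence $f(c) \notin T$, and there is a chart $g$ of $\cP$ at $f(c)$.

Let $a \in f^{-j}(c)$ with $j \ge 0$. On a punctured neighbourhood of $a$, the map $g \circ f^{j+1}$ is locally a chart of $\cP$. It is holomorphic at $a$, with local degree $\mu \ge 2$. In a coordinate $t$ centred at $a$, its Schwarzian derivative has leading term $(1-\mu^2)/(2t^2)$. Therefore $a \in T$. As $c$ is not periodic, the nonempty sets $f^{-j}(c)$ are pairwise disjoint. This contradicts the finiteness of $T$.
\qqed

\section{The contracting germ}

\noindent
(3.1) The following proposition is the core of the paper. We need it for $r = 2$, but the proof is the same for every $r$.

\begin{prop}\label{key}
Let $F : \C^r \to \C^r$ be a dominant map whose components are homogeneous polynomials of the same degree $k \ge 1$, and let $n > r$. Write the points of $\C^n$ as
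$$
x = (z,v,u) \in \C^r \times \C \times \C^{n-r-1}.
$$
There exist a linear form $\ell$ on $\C^r$, a nonzero homogeneous polynomial $\rho$ on $\C^r$ and an integer $N \ge 1$ such that, with $A := \rho(F(z))$, the map
\begin{equation}\label{germ}
\Phi(z,v,u) := \bigl( A\,F(z),\; A + A^2 \ell(z) + A^{N+2} v,\; A\,u \bigr)
\end{equation}
equals $\pi \circ \sigma$ for a Kato datum on a sufficiently small ball.
\end{prop}

\noindent
In general $\Phi$ is not birational. We shall show that it nevertheless has a rational inverse up to any given power of $A$, and then blow up the indeterminacy of such an approximate inverse.

\vspace{3mm}

\noindent
(3.2) We first choose $\ell$, $\rho$ and $N$. Let $w$ be the coordinate on the target of $F$. Through $F$, the field $\C(z)$ is a finite extension of $\C(w)$, say of degree $d$. We take a linear form $\ell(z)$ which is a primitive element, and denote by $P(w,s) \in \C(w)[s]$ its monic minimal polynomial. There are unique $Q, Z_1, \ldots, Z_r \in \C(w)[s]$ of degree less than $d$ such that
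\begin{equation}\label{primitive}
Q \, \frac{\partial P}{\partial s} \equiv 1 \pmod{P}, \qquad z_i = Z_i(F(z),\ell(z)).
\end{equation}
By uniqueness, the substitution $(w,s) \mapsto (\lambda^k w, \lambda s)$ multiplies each of $P$, $Q$, $Z_i$ by a power of $\lambda$. Hence their coefficients have homogeneous denominators. Let $\rho$ be a nonzero homogeneous polynomial of degree $e \ge 2$ which is divisible by all these denominators. Then $A = \rho \circ F$ is a nonzero homogeneous polynomial of degree $ke \ge 2$.

Consider the Newton map
$$
\nu(s) := s - Q(F,s)\,P(F,s),
$$
a polynomial in $s$ with coefficients in $\C[F_1, \ldots, F_r, 1/A]$. By (\ref{primitive}) we have $\nu(\ell) = \ell$ and $\nu'(\ell) = 0$. Thus
$$
\nu(\ell + \eta) = \ell + \eta^2 H(\eta), \qquad H \in \C[z,1/A][\eta].
$$
We choose $N \ge 1$ such that $A^{N-1}H \in \C[z][\eta]$. Since $2j - N + 1 \ge j+1$ for $j \ge N$, we obtain
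\begin{equation}\label{newton}
\nu \bigl( \ell + A^{j}\C[x] \bigr) \subset \ell + A^{j+1}\C[x] \qquad (j \ge N).
\end{equation}
We now define $\Phi$ by (\ref{germ}). Regarding $\rho$ as the function $\rho(z)$ on $\C^n$, we have
\begin{equation}\label{rho}
\Phi^{*}\rho = A^{e+1}.
\end{equation}

\begin{lem}\label{approximate_inverse}
There exist an integer $b \ge 1$ and polynomials $h_1, \ldots, h_n \in \C[x]$ such that the rational map $\psi := (h_1/\rho^b, \ldots, h_n/\rho^b)$ has the following property: $\psi \circ \Phi$ is a polynomial map which fixes the origin and is tangent to the identity there.
\end{lem}

\noindent
{\sc Proof. \quad}
We give $\C[x,1/A]$ the topology in which the subgroups $A^j\C[x]$ form a basis of neighbourhoods of zero. It is a topological ring. By (\ref{rho}) it contains $\Phi^{*}\C[x,1/\rho]$. Let $R$ be the closure of this subring. We claim that $R$ contains all the coordinate functions.

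Put $s_0 := \ell + A^N v$ and $y := A s_0$, so that $\Phi^{*}v = A(1+y)$. Then
$$
\xi := (1+y)^{e+1} - 1 = \Phi^{*}(v^{e+1}/\rho) - 1
$$
belongs to $R$. The terms of degree less than $j$ in the binomial series of $(1+\xi)^{1/(e+1)} - 1$ form a polynomial in $\xi$. This polynomial differs from $y$ by an element of $y^j\C[y] \subset A^j\C[x]$. Hence $y \in R$. The identity
$$
\Phi^{*}v \cdot \sum_{i<j} (-y)^i = A - A(-y)^j
$$
then gives $A \in R$, and $1/A = A^e \, \Phi^{*}(1/\rho) \in R$. Dividing $\Phi^{*}z$, $\Phi^{*}u$ and $y$ by $A$, we see that $R$ contains the components of $F$, the components of $u$, and $s_0$.

In particular the coefficients of $\nu$ lie in $R$, and so do all the iterates $\nu^j(s_0)$. By (\ref{newton}) these converge to $\ell$. Therefore $R$ contains $\ell$, the functions $z_i = Z_i(F,\ell)$, and $v = (s_0 - \ell)/A^N$. This proves the claim.

For each coordinate $x_i$ we can now choose $\psi_i \in \C[x,1/\rho]$ with $\Phi^{*}\psi_i - x_i \in A\,\C[x]$. As $A$ vanishes to order at least two at the origin, the map $\psi = (\psi_1, \ldots, \psi_n)$ has the required property.
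\qqed

\vspace{3mm}

\noindent
(3.3) {\sc Proof of Proposition \ref{key}. \quad}
Let ${\mathfrak m} \subset \C[x]$ be the ideal of the origin, and put
$$
I := (\rho^b, h_1, \ldots, h_n) + {\mathfrak m}^{b(e+1)} .
$$
The blowing up $Y_0 \to \C^n$ of $I$ is an isomorphism over $\C^n \setminus 0$. By Lemma \ref{approximate_inverse}, each $\Phi^{*}h_i$ is divisible by $\Phi^{*}\rho^b = A^{b(e+1)}$. Moreover every component of $\Phi$ is divisible by $A$. Hence the inverse image of $I$ under $\Phi$ is the principal ideal generated by $\Phi^{*}\rho^b$. It follows that $\Phi$ lifts to a morphism $\sigma_0 : \C^n \to Y_0$ whose image lies in the chart on which $\rho^b$ generates $I$. On this chart $\psi$ is regular, and $\psi \circ \sigma_0 = \psi \circ \Phi$ is locally biholomorphic at the origin.

In particular $\sigma_0$ is dominant, so it lifts to a morphism $\sigma_1 : \C^n \to Y_1$ to the normalization of $Y_0$. The analytic germ of $\sigma_1$ at the origin has a left inverse. It therefore embeds $(\C^n,0)$ as a closed subgerm of $(Y_1,\sigma_1(0))$. The latter germ is normal, hence reduced and irreducible, and it has dimension $n$. Thus $\sigma_1$ is an isomorphism of germs, and $\sigma_1(0)$ is a smooth point of $Y_1$.

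By \cite{hironaka} there is a resolution $Y \to Y_1$ which is an isomorphism over the smooth locus. Let $\pi : Y \to \C^n$ be the induced modification. Near the origin, $\sigma_1$ defines an open embedding $\sigma$ into $Y$ with $\pi \circ \sigma = \Phi$. Finally $\Phi$ vanishes to order at least two at the origin, so $\|\Phi(x)\| \le \|x\|/2$ on a small ball.
\qqed

\vspace{3mm}

\noindent
{\sc Remark. \quad} For $f(t) = t^2+1$ one can take
$$
F = (z_1^2 + z_2^2,\, z_2^2), \qquad \ell = z_1 + z_2, \qquad \rho = w_2(w_1 - w_2)(w_1 - 2w_2).
$$
Then $A = z_1^2 z_2^2 (z_1^2 - z_2^2)$, and (\ref{germ}) defines a Kato manifold for every large $N$.

\section{The foliation and its leaves}

\noindent
(4.1) From now on, $f$ is a rational function of degree $k \ge 2$ and $n \ge 3$. We write $f = [F_1 : F_2]$ with coprime binary forms of degree $k$ and apply Proposition \ref{key} to $F = (F_1,F_2)$. Let $X$ be the resulting Kato manifold. We keep the notation of (2.2). Note that $\Phi^{-1}(0) = \{ A = 0 \}$.

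The meromorphic map $\tau : \C^n \dashrightarrow \PP^1$ given by $\tau(z,v,u) = [z]$ satisfies $\tau \circ \Phi = f \circ \tau$. Put $\tau_j := \tau \circ \pi_j$. This is a nonconstant meromorphic function on $U_j$, and (\ref{shift}) gives
\begin{equation}\label{integrals}
\tau_{j+1} = f \circ \tau_j = \tau_j \circ \gamma .
\end{equation}
Hence the foliations defined by the forms $d\tau_j$ patch together to a $\gamma$-invariant foliation on $\tilde{X}$. We denote by $\F$ the induced foliation on $X$.

Near a regular point of the foliation, $\tau_j$ is a meromorphic function of a single transverse coordinate. So it is a holomorphic map to $\PP^1$ there, and it is constant along every path in $U_j$ which lies in a leaf.

The foliation $p^{*}\F$ on $B \setminus 0$ is defined by $d\tau$. Its leaves are the connected sets
$$
\Pi_t := \{ x \in B \mid z \ne 0,\ \tau(x) = t \} \qquad (t \in \PP^1).
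$$
Let $L_t$ be the leaf of $\F$ which contains $p(\Pi_t)$. Let $E \subset \PP^1$ be the finite set of zeros of $A$, and let $\Sigma$ be the union of the grand orbits of the points of $E$ and of the periodic points of $f$. This set is countable, because $k \ge 2$. We put
$$
X^{\circ} := \bigcup_{t \notin \Sigma} p(\Pi_t).
$$
By Lemma \ref{uniformization}, $X^{\circ}$ has full measure in $X$.

We say that an irreducible analytic subset of $X$ is {\it tangent to $\F$\/} if it is not contained in the singular set of $\F$ and the local defining forms of $\F$ restrict to zero on its smooth locus.

\begin{prop}\label{leaves}
The foliation $\F$ has the following properties.
\begin{enumerate}
\item For $s,t \notin \Sigma$, we have $L_s = L_t$ if and only if $s$ and $t$ lie in the same grand orbit.
\item No irreducible compact analytic subset of positive dimension which is tangent to $\F$ meets $X^{\circ}$.
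\end{enumerate}
\end{prop}

\noindent
(4.2) {\sc Proof of Proposition \ref{leaves}. \quad}
For $x \in B \setminus 0$, we write $\tilde{x}$ for the point of $U_0$ with $\pi_0(\tilde{x}) = x$.

(1) If $t \notin E$, then $\Phi(\Pi_t) \subset \Pi_{f(t)}$. Since $p \circ \Phi = p$, this gives $L_t = L_{f(t)}$. So $L_t$ is constant along each grand orbit outside $\Sigma$.

Conversely, assume that $L_s = L_t$, and take $x \in \Pi_s$ and $x' \in \Pi_t$. A path in this leaf from $p(x)$ to $p(x')$ lifts to a path from $\tilde{x}$ to $\gamma^i(\tilde{x}')$ for some $i \in \Z$. Exchanging $s$ and $t$ if necessary, we may assume that $i \ge 0$. The lifted path lies in some $U_j$, and $\tau_j$ is constant along it. By (\ref{integrals}), we get $f^j(s) = f^{i+j}(t)$.

(2) Suppose that such a subset $V$ contains $p(x)$, where $x \in \Pi_t$ and $t \notin \Sigma$. Let $V^{\nu}$ be the normalization of $V$, and let $V'$ be a connected component of $V^{\nu} \times_X \tilde{X}$ which contains a point over $\tilde{x}$. Then $V'$ is a connected normal space and a Galois covering of $V^{\nu}$, whose group is its stabilizer in $\langle \gamma \rangle$.

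Assume first that the stabilizer is trivial. Then $V'$ is compact, so its image in $\tilde{X}$ lies in some $U_j$, and $\pi_j : U_j \to B$ is constant on this image. On the other hand, the forward orbit of $t$ avoids $E$, so $\pi_j = \Phi^j \circ \pi_0$ is locally biholomorphic at $\tilde{x}$. This is impossible, since $\dim V > 0$.

Assume next that $V'$ is stable under $\gamma^i$ for some $i > 0$. The points of $V'$ lying over the singular set of $\F$ form a proper analytic subset, and its complement is connected. Hence $\tilde{x}$ and $\gamma^i(\tilde{x})$ are joined by a path in the image of $V'$ which consists of regular points. Because $V$ is tangent to $\F$, this path lies in a leaf. As in (1), we get $f^j(t) = f^{i+j}(t)$ for large $j$. Then $t \in \Sigma$, a contradiction.
\qqed

\section{Transverse projective structures}

\noindent
(5.1) It remains to pass from a transverse structure of $\F$ to a structure on $\PP^1$.

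\begin{prop}\label{projective}
If $\F$ is transversely projective, then $f$ is postcritically finite.
\end{prop}

\noindent
{\sc Proof. \quad}
Suppose that $\F$ has a transverse projective atlas on $X \setminus D$, where $D$ is a proper analytic subset. Then $D' := p^{-1}(D)$ is a proper analytic subset of $B \setminus 0$. Let $T$ be the set of those $t$ for which $\Pi_t \subset D'$. The closures of the $\Pi_t$ in $B \setminus 0$ are distinct smooth hypersurfaces through the point $(0,\varepsilon/2,0)$, and the germ of $D'$ at this point has finitely many components. Hence $T$ is finite.

Put $\Omega := B \setminus (D' \cup \{z = 0\})$. The map $\tau : \Omega \to \PP^1 \setminus T$ is a surjective submersion. Its fibres $\Pi_t \setminus D'$ are connected.

We pull the atlas back to $\Omega$ by $p$. Near a point $x \in \Omega$, each of its members has the form $g \circ \tau$, where $g$ is a local isomorphism from a neighbourhood of $\tau(x)$ to $\PP^1$, determined up to a M\"obius transformation. So $x$ determines a germ of projective structure at $\tau(x)$. This germ is locally constant as $x$ moves in a fibre of $\tau$, and therefore depends only on $\tau(x)$. Since $\tau$ is open, these germs form a projective structure $\cP$ on $\PP^1 \setminus T$.

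Let $t \notin T \cup E$ and take $x \in \Pi_t \cap \Omega$. We have $p \circ \Phi = p$ near $x$. Hence $\Phi(x) \in \Omega$, and $\Phi$ preserves the pulled-back atlas. If $g$ is a chart of $\cP$ at $f(t)$, it follows that
$$
g \circ \tau \circ \Phi = (g \circ f) \circ \tau
$$
is compatible with the atlas near $x$. Thus $g \circ f$ is a chart of $\cP$ at $t$. We have shown that $f^{*}\cP = \cP$ outside a finite set, and Lemma \ref{no_structure} applies.
\qqed

\vspace{3mm}

\noindent
(5.2) {\sc Proof of Theorem \ref{main}. \quad}
We take $X$, $\F$ and $\Sigma$ as in (4.1). By (2.1), we have $\pi_1(X) \cong \Z$. Assertion (1) follows from Proposition \ref{leaves} (1), because $X^{\circ}$ has full measure. Assertion (3) is Proposition \ref{projective}.

To prove (2), suppose that $\F = \varphi^{*}{\mathcal G}$ with $\varphi : X \dashrightarrow S$ dominant and $\dim S < n$. There is a dense open set of points $a \in X$ such that $\varphi$ is a holomorphic submersion at $a$ and ${\mathcal G}$ is regular at $\varphi(a)$. We choose such a point in $X^{\circ}$. In the graph of $\varphi$, take the irreducible component of the fibre over $\varphi(a)$ which passes through $(a,\varphi(a))$. Its image in $X$ is an irreducible compact analytic subset of dimension $n - \dim S > 0$. It is tangent to $\F$ near $a$, hence everywhere. This contradicts Proposition \ref{leaves} (2).
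\qqed

\vspace{3mm}

\noindent
(5.3) {\sc Proof of Corollary \ref{alternative}. \quad}
We apply Theorem \ref{main} to $f(t) = t^2+1$, whose critical point $0$ has the infinite orbit $0,1,2,5,\ldots$. Then $\F$ is not transversely projective and does not come from a manifold of dimension less than $n$. Since $b_1(X) = 1$, the manifold $X$ is not Moishezon, so it admits no dominant meromorphic map to an algebraic manifold of dimension $n$. This proves the first assertion.

By \cite[Theorem 1.1]{CLLPT2}, a foliation on a compact complex manifold which has a global meromorphic Godbillon--Vey sequence is transversely projective or is the meromorphic pull-back of a foliation on an algebraic manifold. By \cite[Corollary 1.2]{CLLPT2}, the same conclusion holds if some meromorphic vector field is transverse to the foliation at a general point. The notion of transversely projective foliation used there implies ours. Therefore $\F$ has neither such a sequence nor such a vector field.
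\qqed

\end{document}
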